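\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\widehat{\mathbb{R}}}

\begin{document}

\title{Hybrid regions and their arctic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco's Aztec triangle has two kinds of sides: zigzags, as in the Aztec diamond, and walls of constant height, as in the square. We find the form of the limit shape of domino tilings for every simple polygon with sides of these two kinds. Each component of the liquid region is parametrized by Abelian integrals built from two rational functions, whose degrees are bounded linearly in the number of sides. Its arctic curve is algebraic if and only if the lines of the walls it wets have a common point. This extends the algebraicity theorem known for zigzag polygons and shows exactly where it fails. As an example, we compute the entropy and the transcendental arctic curve of the octagons that interpolate between the square and the Aztec diamond.
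\end{abstract}

\maketitle

\section{Introduction}

In \cite{C}, Ciucu studies the Aztec triangles $\mathcal T_n$ of Di Francesco \cite{DF}, which are glued from half of a square and half of an Aztec diamond. Di Francesco's product formula for their number of domino tilings has since been proved \cite{KKS,CHK,BC}. Ciucu remarks on a puzzling feature of it. The Aztec half leaves a visible trace, while the trigonometric product of Temperley, Fisher and Kasteleyn \cite{TF,Kast} attached to the square half is replaced by something much simpler. This raises a general question: what happens when the two kinds of boundary are mixed in an arbitrary way, and what is special about $\mathcal T_n$?

We answer this question for limit shapes. By the work of Cohn, Kenyon and Propp \cite{CKP}, the typical tiling of a large region and the exponential growth of its number of tilings are governed by a variational problem. If all sides are straight, the solution is flat. If all sides are zigzags, a liquid region is separated from frozen regions by an arctic curve, which for the Aztec diamond is a circle \cite{JPS}. Kenyon and Okounkov \cite{KO} found that for the analogous lozenge polygons the arctic curve is algebraic. Astala, Duse, Prause and Zhong \cite{ADPZ} proved this for all dimer models, whenever the whole boundary of the liquid region is frozen, and Kenyon and Prause \cite{KP} gave a method for computing such curves.

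In a mixed region this hypothesis fails, because the liquid region can press against a wall along a set that is not known in advance. The earlier results we know of concern special regions. Aztec rectangles with arbitrary data on one side are treated in \cite{BK,DFG}. Colomo and Pronko \cite{CP} found the free energy of an Aztec diamond with one tip cut off, and Di Francesco \cite{DF2} predicted the arctic curve of $\mathcal T_n$ by the tangent method.

In this paper we treat all such polygons, with no assumption of symmetry, convexity or genericity. Theorem \ref{tba} gives a formula of Schwarz--Christoffel type for the limit shape. Theorem \ref{tbb} decides when the arctic curve is algebraic. From this point of view, $\mathcal T_n$ is special because all of its walls pass through one point. In Theorem \ref{tbc} we solve completely a family for which this is not so.

\section{Statement of main results}

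We identify the plane with $\C$ and write points as $\xi=x+iy$. Gradients are also written as complex numbers, and a dot denotes the Euclidean scalar product. We use one half of Thurston's height function, so the possible slopes form the square $N$ with vertices $\pm1,\pm i$. A Lipschitz function is \emph{admissible} if its gradient lies in $N$ almost everywhere.

A \emph{hybrid polygon} is the interior $\Omega$ of a simple polygon, together with the boundary values $h_0$ of an admissible function, such that every side is of one of two kinds:
\begin{itemize}
\item a \emph{zigzag side} is parallel to $1+i$ or $1-i$, and on it $h_0=\pm x+\text{const}$;
\item a \emph{wall} is parallel to $1$, $i$, $1+i$ or $1-i$, and on it $h_0$ is constant.
\end{itemize}
Consecutive sides may be collinear. On the lattice, a zigzag side is a staircase of step length one. A wall is a lattice segment or a staircase of step length two.

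Let $\M$ denote the number of domino tilings, and let $-\sigma(p)$ be the entropy per unit square at slope $p$; its formula is recalled in Section 3. By \cite{CKP}, there is a unique admissible $h$ with boundary values $h_0$ that minimizes $\int_\Omega\sigma(\nabla h)$. It is called the \emph{limit shape}. If tileable simply connected regions $\Omega_n$ and their boundary heights, scaled by $1/n$, approximate $(\Omega,h_0)$, then the scaled height function of a random tiling converges to $h$, and
\begin{equation}\label{eba}
\lim_{n\to\infty}n^{-2}\log\M(\Omega_n)=-\int_\Omega\sigma(\nabla h).
\end{equation}

The \emph{liquid region} $L$ is the set of points near which $h$ is smooth with gradient in the interior $N^\circ$. The \emph{arctic curve} of a component $L_0$ of $L$ is $\partial L_0\cap\Omega$. We say that $L_0$ \emph{wets} a wall if some point of the wall, other than its ends, is a limit of points of $L_0$ along which $\nabla h$ converges to a point of $N^\circ$.

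Let $\D$ be the unit disc, $\HH$ the upper half-plane, and $\RP=\R\cup\{\infty\}$. For $z\in\D$ put
\begin{equation}\label{ebb}
f(z)=\frac{2\sqrt2}{\pi}\int_0^z\frac{dt}{1+t^4},\qquad
g(z)=\frac{2\sqrt2}{\pi}\int_0^z\frac{t^2\,dt}{1+t^4}.
\end{equation}

\begin{theo}\label{tba}
Let $\Omega$ be a hybrid polygon with $q$ sides whose limit shape $h$ is not affine. Then $L$ has at most $4q-8$ components. For each component $L_0$ there are rational functions $R(\zeta)$ and $S(\zeta)$ with real coefficients,
\[
\deg R\le 4q-8,\qquad \deg S\le 28\deg R,
\]
with the following property. For suitable branches and constants of integration, the equations
\begin{equation}\label{ebc}
z^4+z^{-4}=R,\qquad \varrho^2=S,\qquad w=\int\varrho\,dz+z^2\int\varrho\,d(1/z)
\end{equation}
define holomorphic functions $z:\HH\to\D$ and $w:\HH\to\C$, the map
\begin{equation}\label{ebd}
\xi=\frac{\bar w-\bar z^2w}{1-|z|^4}
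\end{equation}
is a diffeomorphism from $\HH$ onto $L_0$, and $\nabla h(\xi)=f(z)+\overline{g(z)}$.

The arctic curve of $L_0$ is the part in $\Omega$ of the finitely many analytic arcs
\begin{equation}\label{ebe}
\xi=\int\varrho\,d(1/z),\qquad \zeta\in\RP,\quad |R(\zeta)|\le2 .
\end{equation}
\end{theo}

On the arcs \eqref{ebe}, $1/z=e^{i\theta}$ is a unit normal and $\varrho$ is the signed radius of curvature. Thus \emph{along the arctic curve, $\cos4\theta$ and the squared radius of curvature are rational functions of one parameter}. As in the Schwarz--Christoffel formula, finitely many constants remain to be matched to a given polygon.

\begin{theo}\label{tbb}
For $L_0$ as in Theorem $\ref{tba}$, the following are equivalent.

$(i)$ Some point of the plane lies on the line of every wall wetted by $L_0$.

$(ii)$ The arctic curve of $L_0$ is contained in an algebraic curve.

$(iii)$ Some algebraic curve contains infinitely many points of the arctic curve of $L_0$.
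\end{theo}

Condition $(i)$ holds when there are no walls, and also when there are only two, not parallel. The latter covers the scaling limit of $\mathcal T_n$, which is the quadrilateral with vertices $0$, $2i$, $1+3i$, $2+2i$ and has two walls meeting at $0$.

Now let $O_{n,m}$ be the intersection of the Aztec diamond of order $n$ with the concentric lattice square of side $2m$. If $m/n\to a\in(1/2,1)$, its scaling limit is the hybrid octagon
\[
O_a=\{|x|<a,\ |y|<a,\ |x|+|y|<1\}.
\]
Up to sign and an additive constant, $h_0=(|x|-|y|)/2$ on the four zigzag sides. The value $a=1/2$ gives the square, and for $a\ge1/\sqrt2$ the walls do not cut into the arctic circle. For the range in between, define
\[
\varphi(t)=\frac12\left[\Big(\frac{1+t}{1-t}\Big)^{1/4}+\Big(\frac{1-t}{1+t}\Big)^{1/4}\right],\qquad
\mu(k)=\frac{\sqrt2}{\pi}\int_0^\pi\varphi(k\cos\psi)\,d\psi,
\]
\[
I(k)=\frac4\pi\int_{\sqrt{1-k^2}}^1\frac{\arccos\sqrt v}{\sqrt{v^2+k^2-1}}\,dv .
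\]
The function $\mu$ increases from $\mu(0)=\sqrt2$ to $\mu(1)=2$.

\begin{theo}\label{tbc}
Let $1/2<a<1/\sqrt2$, and define $k\in(0,1)$ by $\mu(k)=1/a$. The liquid region of $O_a$ is convex, and is bounded by a segment of each wall and four congruent arcs. The northeastern arc is the envelope of the lines $x\cos\theta+y\sin\theta=H(\theta)$, $0<\theta<\pi/2$, where
\begin{equation}\label{ebf}
H(\theta)=\frac a\pi\int_0^\pi\frac{\tau\sqrt{\tau^2+k^2}}{\tau^2+k^2\cos^2\psi}\,\varphi(k\cos\psi)\,d\psi,\qquad \tau=|\tan2\theta| .
\end{equation}
Every algebraic curve meets these arcs in a finite set. Moreover, as $n\to\infty$ and $m/n\to a$,
\begin{equation}\label{ebg}
\frac{\log\M(O_{n,m})}{n^2}\longrightarrow\frac{\log2}{2}-\frac12\int_0^k I(j)\left(\frac1{\mu(j)^2}-a^2\right)\mu'(j)\,dj .
\end{equation}
\end{theo}

The three theorems are proved in Sections 3, 4 and 5. Besides \cite{CKP}, we rely on a regularity theorem of De Silva and Savin \cite{DS}. Two ideas come from the classical theory of minimal surfaces (see \cite{Rado}): Schwarz's reflection in a boundary line, and Rad\'o's count of the pieces into which a tangent plane cuts the surface. Section 6 contains some open questions.

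\section{Proof of Theorem \ref{tba}}

We first recall the facts we need. The function $\sigma$ is continuous and convex on $N$, vanishes on $\partial N$, and is invariant under the symmetries of $N$. In $N^\circ$ it is smooth with positive definite Hessian, and by \cite{CKP}
\[
\sigma(p)=\frac1{2\pi}\sum_{j=0}^3\int_0^{\pi\omega_j}\log(2\sin t)\,dt,
\]
where the numbers $\omega_j>0$ are determined by
\begin{equation}\label{eca}
\sum\omega_j=1,\qquad \sum i^j\omega_j=p,\qquad \sin\pi\omega_0\sin\pi\omega_2=\sin\pi\omega_1\sin\pi\omega_3 .
\end{equation}
A \emph{minimizer} on a domain is an admissible function that minimizes the integral of $\sigma(\nabla\,\cdot\,)$ for its own boundary values. Restrictions of minimizers are minimizers.

\begin{theo}[{\cite[Theorem 1.3 and Section 4]{DS}; see also \cite[Section 2]{ADPZ}}]\label{tca}
On a bounded Lipschitz domain, a minimizer is determined by its boundary values. Its gradient extends to a continuous map of the open domain into the sphere $N/\partial N$ obtained by collapsing $\partial N$ to a point. On the preimage of $N^\circ$ the minimizer is smooth and satisfies $\operatorname{div}\nabla\sigma(\nabla h)=0$.
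\end{theo}

We next put the complex structure of \cite{KO,ADPZ} in a form that displays the symmetries of the square.

\begin{lem}\label{lca}
The map $p(z)=f(z)+\overline{g(z)}$ is a diffeomorphism from $\D$ onto $N^\circ$ commuting with the symmetries of $N$, and
\begin{equation}\label{ecb}
\nabla\sigma(p(z))=\Phi(z):=\frac\pi4\big(f(z)-\overline{g(z)}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\epsilon_j=e^{(2j-1)\pi i/4}$, and let $\omega_j(z)$ be the harmonic measure of the arc from $\epsilon_j$ to $\epsilon_{j+1}$. Expanding in a Fourier series gives $\sum i^j\omega_j=f+\bar g$. Moving $z$ to $0$ by an automorphism of $\D$ gives
\[
2\sin\pi\omega_j=\frac{\sqrt2\,(1-|z|^2)}{|z-\epsilon_j|\,|z-\epsilon_{j+1}|},
\]
so \eqref{eca} holds. The map $p:\D\to N^\circ$ is proper and has Jacobian $|f'|^2-|g'|^2>0$, hence is a diffeomorphism. Its symmetry is clear.

We have $d\sigma=\frac12\sum\log(2\sin\pi\omega_j)\,d\omega_j$ and $\omega_{j-1}+\omega_j=\frac12+\epsilon_j\cdot p/\sqrt2$. Therefore
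\[
\nabla\sigma=-\frac1{2\sqrt2}\sum_j\epsilon_j\log|z-\epsilon_j| .
\]
This vanishes at $z=0$ and has the same $z$- and $\bar z$-derivatives as $\Phi$.
\end{proof}

For any function $z(\xi)$, consider the form
\begin{equation}\label{ecc}
\Theta=f(z)\,d\bar\xi+g(z)\,d\xi .
\end{equation}
Its real part is $p(z)\cdot d\xi$. Its imaginary part is closed exactly when $\Phi(z)$ is divergence free. Since $g'=z^2f'$, the form $\Theta$ is closed if and only if
\begin{equation}\label{ecd}
z_\xi=z^2z_{\bar\xi}.
\end{equation}
Define $z$ on $L$ by $\nabla h=p(z)$, so that \eqref{ecd} holds. Set
\[
w=\bar\xi+z^2\xi,\qquad u=w/z,
\]
and for a fixed point $P$ write $w_P=\bar P+z^2P$ and $u_P=w_P/z$. Solving for $\xi$ gives \eqref{ebd}, so $(z,w)$ embeds $L$ in $\C^2$. By \eqref{ecd}, both $dz$ and $dw$ are multiples of $d\bar\xi+z^2d\xi$. The tangent planes of the image are therefore complex lines, and $L$ becomes a Riemann surface on which $z$ and $w$ are bounded holomorphic functions.

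If $z$ were constant on a component of $L$, that component would be closed in $\Omega$ by Theorem \ref{tca}, and $h$ would be affine. So $z$ is nonconstant on every component. Fix a component $L_0$.

\begin{lem}\label{lcb}
$L_0$ is conformally equivalent to $\HH$.
\end{lem}

\begin{proof}
Since $z$ is bounded and nonconstant, it suffices to show that $L_0$ is simply connected. Let $U\subset\Omega$ be the interior of a polygonal Jordan curve in $L_0$. Near $\partial U$ we have $\nabla h\in\kappa N$ for some $\kappa<1$. Hence, for small $b$,
\[
h(\xi+b)\le h(\xi)+\kappa\max_{p\in N}p\cdot b\qquad\text{on }\partial U .
\]
Both sides are minimizers on $U$. Their pointwise minimum and maximum have the boundary values of the left and right side, respectively, and have the same total energy as the two sides. By uniqueness, the inequality holds throughout $U$. Thus $\nabla h\in\kappa N$ almost everywhere in $U$, and $U\subset L_0$.
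\end{proof}

\begin{lem}\label{lcc}
Suppose that points of $L_0$ converge to $\xi_0\notin L_0$, and that $z\to z_0$ along them. Then either $|z_0|=1$, or $\xi_0$ is a vertex of $\Omega$, or $\xi_0$ lies on a wetted wall and $z_0$ is orthogonal to this wall.
\end{lem}

\begin{proof}
Assume that $|z_0|<1$ and that $\xi_0$ is not a vertex. By Theorem \ref{tca}, $\xi_0$ lies on a side. We extend $h$ to a minimizer on a small disc centered at $\xi_0$. Let $r$ be the reflection in the side.

For a zigzag side, use the even extension $h\circ r$. The slope along the diameter is extremal, so every competitor agrees with $h$ there, and the extension is a minimizer. By Theorem \ref{tca} it is smooth at $\xi_0$ with gradient $p(z_0)\in N^\circ$. This contradicts the extremal slope.

For a wall, which we may assume to have height $0$, use the odd extension $-h\circ r$. If $v$ is a competitor, then so is $(v-v\circ r)/2$. The latter vanishes on the diameter, and by convexity its energy is at most that of $v$. So the extension is a minimizer, and it is smooth at $\xi_0$ with gradient $p(z_0)$. This gradient is orthogonal to the wall. By the symmetry in Lemma \ref{lca}, so is $z_0$.
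\end{proof}

\begin{lem}\label{lcd}
The function $z$ takes each value at most $q/2-1$ times on $L$, counting multiplicity.
\end{lem}

\begin{proof}
After perturbing the value $z_0$, we may assume that it is not a critical value and that $v=h-p(z_0)\cdot\xi$ is nonconstant on each side. The points where $z=z_0$ are then nondegenerate critical points of $v$, and they are saddles by the Euler--Lagrange equation. The restriction of $v$ to $\partial\Omega$ has at most $q/2$ local maxima, which we call peaks.

Every component $U$ of $\{v>c\}$ or $\{v<c\}$ in $\overline\Omega$ meets $\partial\Omega$. Otherwise, replacing $v$ by $c$ on $U$ would strictly lower the energy, by Jensen's inequality. Applying this to all higher levels, we see that the maximum of $v$ over a component of $\{v>c\}$ is attained at a peak.

Through each saddle $X$, draw a short segment along which $v$ increases in both directions. Continue its two ends, within $\{v>v(X)\}$, to peaks. This gives a multigraph on the peaks with one edge for each saddle. It suffices to show that it is a forest.

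Suppose it has a cycle, and let $X$ be a lowest saddle on it. The corresponding closed curve lies in $\{v\ge v(X)\}$ and passes through $X$ only once. Its winding numbers around the two descending sectors at $X$ differ by one. So it has nonzero winding number around some component of $\{v<v(X)\}$. But this component meets $\partial\Omega$, and at points of $\partial\Omega$ off the curve the winding number is zero.
\end{proof}

From now on we identify $L_0$ with $\HH$, with coordinate $\zeta$. The function
\[
R=z^4+z^{-4}
\]
is real or infinite exactly when $z$ lies on the unit circle or on one of the four axes of symmetry of $N$. By Lemma \ref{lcc}, it is therefore real on the boundary, except possibly where $\xi$ approaches a vertex. We have no control of $\nabla h$ at the vertices, but the next lemma shows that none is needed.

\begin{lem}\label{lce}
$R$ is a rational function of $\zeta$ with real coefficients. The sum of its degrees over all components of $L$ is at most $4q-8$.
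\end{lem}

\begin{proof}
Let $\Pi=\prod_P(w-w_P)$, where $P$ runs over the vertices. This is a bounded holomorphic function on $\HH$. It has no zeros, since $w=w_P$ would mean $\xi=P$. By Lemma \ref{lcc}, if $\zeta$ tends to the boundary and $R$ tends to a point of $\C\setminus\R$, then $\Pi\to0$.

Let $V$ be the upper or the lower half-plane. Let $d$ be the largest number of preimages under $R$ of a point of $V$, counted with multiplicity; it is finite by Lemma \ref{lcd}. Let $V_d\subset V$ be the open set where this maximum is attained. No point of $V_d$ is a boundary cluster value of $R$, as some nearby value would then have more than $d$ preimages. Define
\[
G(c)=\prod_{R(\zeta)=c}\Pi(\zeta)\quad(c\in V_d),\qquad G(c)=0\quad(c\in V\setminus V_d).
\]
On $V_d$, the function $G$ is holomorphic and nonzero. When $c\in V_d$ approaches a point of $V\setminus V_d$, at least one preimage tends to the boundary, so $G(c)\to0$. By Rad\'o's theorem \cite[Chapter 12]{Rudin}, a continuous function that is holomorphic off its zero set is holomorphic. Hence $V\setminus V_d$ is discrete.

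The set of all boundary cluster values of $R$ is connected, and we have shown that its points off $\RP$ are isolated. So either it lies in $\RP$, or it is a single nonreal point. The second case would force $\Pi\equiv0$. Thus the modulus of $(R-i)/(R+i)$ tends to $1$ at the boundary. This function has finitely many zeros and poles, so it is a quotient of finite Blaschke products, and $R$ is a real rational function.

By symmetry, $\deg R$ is the number of solutions of $R=\pm i$ in $\HH$. These correspond to eight values of $z\in\D$, and Lemma \ref{lcd} gives the bound.
\end{proof}

\begin{lem}\label{lcf}
Let $u=w/z$ be a holomorphic function of $z$ near a point of the unit circle, real on the circle. Then \eqref{ebd} extends real-analytically across the circle, and on the circle $\xi=\frac1{2z}\frac{dw}{dz}$.
\end{lem}

\begin{proof}
The numerator in \eqref{ebd} vanishes on the circle, which gives the extension. Differentiating $w=\bar\xi+z^2\xi$ in $\bar z$ gives $\overline{\xi_z}=-z^2\xi_{\bar z}$. Differentiating in $z$ then gives $dw/dz=2z\xi+(1-|z|^4)\,\overline{\xi_{\bar z}}$.
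\end{proof}

{\it Proof of Theorem $\ref{tba}$.} Lemma \ref{lce} bounds $\deg R$ and the number of components. It also shows that $z$ is an algebraic function of $\zeta$, so $z$ is continuous up to $\RP$ and has Puiseux expansions there. Call a point \emph{special} if it is a critical point of $R$ or if $R\in\{2,-2,\infty\}$ there. The real special points cut $\RP$ into finitely many open intervals, across which $z$ continues holomorphically with $dz\neq0$. These are of two types.

On a \emph{circle interval} we have $|R|<2$ and $|z|=1$. Since $u=\bar\xi/z+z\xi$ and $\xi$ is bounded, $\im u\to0$ there. By the reflection principle, $u$ continues across the interval and is real on it.

On a \emph{wall interval} $J$ we have $|R|>2$ and $z=|z|\nu$, where $0<|z|<1$ and $\nu$ is a fixed eighth root of unity. By Lemma \ref{lcc}, the cluster values of $\nu\cdot\xi$ along $J$ lie in a finite set. By connectedness there is only one. Choose $P$ so that this value is $\nu\cdot P$. If $\xi=P+i\nu t$ with $t$ real, and $z=|z|\nu$, then
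\[
u-u_P=i\nu^2t\,\big(|z|-\nu^4/|z|\big)\in i\nu^2\R .
\]
Hence the imaginary part of $(u-u_P)/(i\nu^2)$ tends to zero at $J$. So $u$ continues across $J$, and
\begin{equation}\label{ece}
u-u_P\in i\nu^2\R\qquad\text{on }J .
\end{equation}
In particular $\xi$ extends continuously to $J$. It is not equal to a constant $Q$ there, as otherwise $w\equiv w_Q$. So it takes a value that is not a vertex, and by Lemma \ref{lcc} the line $P+i\nu\R$ contains a wetted wall.

The term $u_P$ varies from one wall to another. We remove it with a differential operator that annihilates $z$ and $1/z$. Define
\begin{equation}\label{ecf}
\varrho=\frac12\left(u-\Big(z\frac d{dz}\Big)^2u\right),\qquad B=\frac1{2z}\frac{dw}{dz},\qquad A=w-z^2B .
\end{equation}
A direct computation gives $dB=\varrho\,d(1/z)$ and $dA=\varrho\,dz$, which is the formula for $w$ in \eqref{ebc}. The operator $(z\,d/dz)^2$ is real along circles and rays about the origin. So $\varrho$ is real on circle intervals, and lies in $i\nu^2\R$ on wall intervals. Since $\nu^4=\pm1$, the function $S=\varrho^2$ is real on all of them. By reflection, $S$ is holomorphic on the sphere outside the special points.

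Let $\zeta_0\in\HH\cup\RP$ be special, and let $e$ be the local degree of $R$ there. Let $t$ be a M\"obius coordinate vanishing at $\zeta_0$, chosen real if $\zeta_0\in\RP$. Then $z-z(\zeta_0)\sim ct^\alpha$ with $0<\alpha\le e$. Around any nearby point $t$ of the closed half-plane, $u$ continues to the disc of radius $|t|/2$, using at most one reflection. On this disc $|u|\le C/|z(t)|$, because $w$ is bounded. Cauchy's estimates give
\[
\varrho=O(|t|^{-2\alpha})\ \text{ if }z(\zeta_0)\ne0,\qquad \varrho=O(|t|^{-\alpha})\ \text{ if }z(\zeta_0)=0 .
\]
Thus $S$ has at worst a pole of order $4e$ at each special point, and is rational. Put $d=\deg R$. The sum of $e$ over the critical points is at most $2(2d-2)$, and over the three special fibers it is $3d$. Hence $\deg S\le28d$.

It remains to identify the arctic curve. Let $\zeta_0\in\RP$ satisfy $|R(\zeta_0)|\le2$, so that $|z(\zeta_0)|=1$. We claim that $u$ is holomorphic as a function of $z$ near $z(\zeta_0)$. Here $\alpha=e/2$ if $R(\zeta_0)=\pm2$, and $\alpha=e$ otherwise. Since $|z|<1$ on $\HH$, we must have $\alpha\le1$.

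If $\alpha=1$, then $z$ is a holomorphic coordinate at $\zeta_0$ and there are circle intervals on both sides. The claim follows because $u$ is bounded and real on them. If $\alpha=1/2$, there is one interval of each type. With $P$ as in \eqref{ece}, the function $(u-u_P)^2$ is bounded and real on both, hence holomorphic in $t$. So $u$ is holomorphic in $\sqrt t$, and therefore in $z$.

By Lemma \ref{lcf}, $\xi$ extends continuously to these points $\zeta_0$, with value $B$. At all other points of $\RP$, its cluster values lie on $\partial\Omega$ by Lemma \ref{lcc}. This proves \eqref{ebe}. \hfill$\square$

\section{Proof of Theorem \ref{tbb}}

Assume $(i)$, and take the common point as the origin. We may then take $P=0$ in \eqref{ece} for every wall interval. So $u^2$ is real on all the intervals. It grows at most polynomially at the special points, hence is rational in $\zeta$. It follows that $A$ and $B$ in \eqref{ecf} are algebraic functions of $\zeta$, and so they satisfy a nontrivial polynomial relation. On the arctic curve $B=\xi$ and $A=\bar\xi$, which gives $(ii)$.

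To see that $(ii)$ implies $(iii)$, we check that the arctic curve is infinite. As $R$ takes no value of $[-2,2]$ off $\RP$, there is a circle interval. On it $\varrho\not\equiv0$, since otherwise $\xi$ would be a constant $Q$ there and $w\equiv w_Q$. So $B$ is nonconstant and traces a curved arc in $\overline\Omega$, infinitely many points of which lie in $\Omega$.

Now assume $(iii)$. The parameter set in \eqref{ebe} is compact, and $A$ and $B$ are holomorphic in $z$ near each of its points. By the identity theorem, $A$ is algebraic over $\C(B)$. So are $z^2=-dA/dB$ and $w=A+z^2B$. Hence $(z,w)$ maps $L_0$ into an irreducible algebraic curve $\Gamma\subset\C^2$, on which $z$ is nonconstant.

Consider a wetted wall, lying on the line $P+i\nu\R$ with $\nu^8=1$. Reflection in this line is $r(\xi)=P-\nu^2\,\overline{(\xi-P)}$. In the coordinates $(z,w)$, the map $(z,\xi)\mapsto(\nu^2\bar z,r(\xi))$ becomes
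\[
\iota(z,w)=\Big(\nu^2\bar z,\ \ w_P(\nu^2\bar z)-\bar\nu^2\,\overline{\big(w-w_P(z)\big)}\Big).
\]
This is an involution of $\C^2$ given by polynomials in $\bar z$ and $\bar w$, so $\iota(\Gamma)$ is an irreducible algebraic curve. By the proof of Lemma \ref{lcc}, $z$ extends continuously from $L_0$ to a segment of the wall, with values in $\nu\R\cap\D$. This segment provides infinitely many points of $\Gamma$ fixed by $\iota$. Therefore $\iota(\Gamma)=\Gamma$.

Let $W$ be the group generated by the reflections in the wetted walls. Suppose that a product of these reflections is the translation by $b$. It has an even number of factors, so the corresponding product of involutions fixes $z$ and equals
\[
(z,w)\mapsto(z,\ w+\bar b+z^2b).
\]
This map preserves $\Gamma$, on which the fibers of $z$ are finite. Hence $b=0$. So $W$ embeds in the symmetry group of the square, and is finite. The centroid of an orbit is fixed by $W$, and thus lies on the line of every wetted wall. \hfill$\square$

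\section{Proof of Theorem \ref{tbc}}

We construct a candidate for the limit shape, verify that it is the minimizer, and then compute its entropy.

\medskip
{\it The function $u$.} Put
\[
T=\frac{1-z^4}{1+z^4}=\frac k2\Big(\lambda+\frac1\lambda\Big).
\]
The disc $|\lambda|<1$ corresponds to the $T$-sphere cut along $[-k,k]$. The set $\Delta$ of $z\in\D$ with $T\notin[-k,k]$ is the unit disc with four radial slits, ending at $\pm1$ and $\pm i$. In its closure we count the two sides of each slit separately.

Write $\varphi(k\cos\psi)=\sum c_j\cos j\psi$; only even $j$ occur. Define
\begin{equation}\label{eea}
u=2a\sum_jc_j\lambda^j=\frac{2a}\pi\int_0^\pi\frac{\sqrt{T^2-k^2}}{T-k\cos\psi}\,\varphi(k\cos\psi)\,d\psi,
\end{equation}
where the square root is asymptotic to $T$ at infinity. This function is holomorphic near $|\lambda|\le1$, even in $T$, and real for $|z|=1$. It satisfies
\[
\re u=2a\varphi(T)\ \text{ on both sides of the cut},\qquad u|_{T=\infty}=2ac_0=\sqrt2 .
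\]
Let $w=zu$, and define $\xi(z)$ by \eqref{ebd} and $\varrho$ by \eqref{ecf}. By Lemma \ref{lcf}, $\xi$ is continuous on $\overline\Delta$. Also $\xi(-iz)=i\xi(z)$ and $\xi(\bar z)=\overline{\xi(z)}$.

On the positive real slit we have $\re u=x(z+1/z)$ and $2\varphi(T)=z+1/z$. Hence $x=a$ there. For $z=e^{-i\theta}$ we have $T=i\tan2\theta$ and $u=2H(\theta)$, with $H$ as in \eqref{ebf}, and Lemma \ref{lcf} gives
\begin{equation}\label{eeb}
\xi=(H+iH')e^{i\theta},\qquad d\xi=\varrho\,d(e^{i\theta}).
\end{equation}
Here $H(0)=a$, $H(\pi/4)=1/\sqrt2$ and $H(\pi/2-\theta)=H(\theta)$. On $|\lambda|\le1$, the harmonic function $\re u$ has its minimum at $\lambda=\pm i$, that is, at $T=0$. Hopf's lemma gives $y_0:=H'(0+)>0$.

\medskip
{\it Convexity.} We claim that $\varrho>0$ for $0<\theta<\pi/2$. The operator in \eqref{ecf} annihilates $\varphi(T)$, so $\varrho$ takes opposite, purely imaginary values on the two sides of the cut. It is even in $T$, finite at infinity, and has poles of order at most three at $\lambda=\pm1$. Therefore
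\[
\varrho=\frac{T(\beta_1T^2-\beta_2)}{(T^2-k^2)^{3/2}}
\]
with $\beta_1,\beta_2$ real. It suffices to show that both are positive.

We have $z\,d/dz=-2(1-T^2)\,d/dT$, and expansion at $T=\infty$ gives $\beta_1=a(c_0-2k^2c_2)$. Now $c_2/(2c_0)$ is the mean of $\cos2\psi$ for the weight $\varphi(k\cos\psi)$. For $k=1$ this mean is $1/4$, since the expansion $\sqrt{(1+\lambda)/(1-\lambda)}=1+\lambda+\lambda^2/2+\cdots$ gives
\[
\varphi(\cos\psi)=\sqrt2\,\big(1+\tfrac12\cos2\psi+\cdots\big).
\]
On $(0,1)$ the function $t\varphi'(t)/\varphi(t)$ is increasing, and hence so is $\varphi(t)/\varphi(kt)$. By Chebyshev's correlation inequality, the mean for $k<1$ is at most $1/4$. Thus $\beta_1\ge ac_0(1-k^2)>0$.

Next, $\re u$ has its maximum at $\lambda=1$. By Hopf's lemma, $u=u(k)-c\sqrt{T-k}+\cdots$ with $c>0$. So $\varrho\to-\infty$ as $T\downarrow k$, which gives $\beta_2>\beta_1k^2>0$.

It follows that \eqref{eeb} is a convex arc from $a+iy_0$ to $y_0+ia$. It is tangent to the walls at its ends, and to the zigzag side at $(1+i)/2$. Its four rotations and four wall segments bound a convex domain $L\subset O_a$.

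\medskip
{\it The map $\xi$ is a homeomorphism from $\overline\Delta$ onto $\overline L$.} Let $Q$ lie neither on $\partial L$ nor on the line of a wall. Since
\[
w-w_Q=\overline{(\xi-Q)}+z^2(\xi-Q)
\]
and $|z|<1$, this holomorphic function has the same winding number as $\overline{\xi-Q}$ along curves in $\Delta$ close to $\partial\Delta$. By the description of the boundary values above, this number is $1$ if $Q\in L$ and $0$ otherwise. The set of $Q$ for which $w-w_Q$ has a zero is open, so it equals $L$. For $Q\in L$ the zero is unique and simple.

Thus $\xi:\Delta\to L$ is a diffeomorphism. Its continuous extension to the boundary is then weakly monotone. It is not equal to a constant $Q$ on any arc, as otherwise $w\equiv w_Q$. So it is injective.

\medskip
{\it Minimality.} We extend the inverse map $z(\xi)$ to the eight corner pieces of $O_a\setminus L$ along tangent rays, a device taken from \cite{ADPZ}. Each point of such a piece lies on two tangents to the arc bounding the piece. Choose the one whose point of tangency is closer to the wall, and give $z$ its value at that point.

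The resulting function is continuous on $\overline{O_a}$ and depends continuously on $a$. It satisfies $z^4=-1$ only at the midpoints of the zigzag sides. The equation $w(z)=\bar\xi+z^2\xi$ holds everywhere, since for $|z|=1$ it is the equation of the tangent line. Differentiating it gives \eqref{ecd} away from $\partial L$. So the form \eqref{ecc} is continuous and closed on $O_a$.

Let $h$ be a primitive of its real part. Then $\nabla h=p(z)$ is normal to the walls along $\partial L$. It equals $1,-i,-1,i$ on the corner pieces adjoining the east, north, west and south walls, respectively. Hence $h=h_0$ on $\partial O_a$ after adding a constant. The field $\Phi=\Phi(z(\xi))$ is continuous and divergence free in $O_a$. By \eqref{ecb} and continuity, it is everywhere a subgradient of $\sigma$ at $\nabla h$.

Let $v$ be a competitor, and put $\eta=v-h$. The function $\operatorname{sign}(\eta)(|\eta|-\varepsilon)_+$ has compact support, so $\int_{|\eta|>\varepsilon}\Phi\cdot\nabla\eta=0$. Letting $\varepsilon\to0$, we obtain
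\begin{equation}\label{eec}
\int_{O_a}\big(\sigma(\nabla v)-\sigma(\nabla h)\big)=\int_{O_a}\big(\sigma(\nabla v)-\sigma(\nabla h)-\Phi\cdot\nabla\eta\big).
\end{equation}
The integrand on the right is nonnegative, so $h$ is the limit shape. Its liquid region wets two parallel walls, and the assertion about algebraic curves follows from Theorem \ref{tbb}.

\medskip
{\it The entropy.} Let $F(a)=-\int_{O_a}\sigma(\nabla h)$, and write $s=h_x$ and $\Phi_1=\re\Phi$. Let $\tilde h$ and $\tilde\Phi$ correspond to a parameter $\tilde a<a$, and let $\Sigma=O_a\cap\{x>\tilde a\}$. Then
\begin{align*}
\int_\Sigma\big(-\sigma(\nabla h)-\Phi\cdot(1-\nabla h)\big)&\le\frac{F(a)-F(\tilde a)}4\\
&\le\int_\Sigma\big(-\sigma(\nabla h)-(1-s)\,\tilde\Phi_1(\tilde a+iy)\big).
\end{align*}
For the lower bound, extend $\tilde h$ by $x-\frac12$ on $\Sigma$, and symmetrically on the other three strips. Use this as $v$ in \eqref{eec}, and keep only the strips on the right. For the upper bound, integrate
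\[
\sigma(\nabla h)-\sigma(\nabla\tilde h)\ge\tilde\Phi\cdot\nabla(h-\tilde h)
\]
over $O_{\tilde a}$, with the same truncation. The right side gives the flux of $(h-\tilde h)\tilde\Phi$ through the four walls, and on the east wall $h-\tilde h$ equals $\int(1-s)\,dx$ taken across $\Sigma$.

In both bounds the integrand vanishes outside $L$. Letting $a-\tilde a\to0$, we get
\[
F'(a)=8\int_0^{y_0}\big(-\sigma(s)-(1-s)\Phi_1\big)\,dy=8\int y\,(1-s)\,d\Phi_1 ,
\]
where the integrals run up the east wall from $a$ to $a+iy_0$. On this segment $z$ is real, and $T$ goes from $k$ to $0$ along the upper side of the cut. From the definitions,
\[
y=\frac{-z\im u}{1-z^2},\qquad d\Phi_1=\frac{(1-z^2)\,dz}{\sqrt2\,(1+z^4)},\qquad 1-s=\frac2\pi\arccos\big((1-T^2)^{1/4}\big).
\]
Since $z\,dz/(1+z^4)=-dT/(4\sqrt{1-T^2})$, this gives
\begin{equation}\label{eed}
F'(a)=\sqrt2\int_0^k(-\im u)\,\frac{1-s}{\sqrt{1-T^2}}\,dT .
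\end{equation}

Consider the derivative of $u/a$ in $k$, at fixed $T$. Its real part vanishes on the cut, because $\varphi(T)$ does not depend on $k$. It is even in $T$, has at most simple poles at $\lambda=\pm1$, and equals $\sqrt2\,\mu'(k)$ at infinity. So it is $\sqrt2\,\mu'(k)\,T/\sqrt{T^2-k^2}$. Since $\im u=0$ at the end of the cut, on the upper side we have
\[
-\im u=a\sqrt2\int_T^k\frac{T\,\mu'(j)}{\sqrt{j^2-T^2}}\,dj .
\]
Insert this in \eqref{eed}, exchange the integrals, and substitute $v=\sqrt{1-T^2}$. The result is
\begin{equation}\label{eee}
F'(a)=a\int_0^kI(j)\,\mu'(j)\,dj .
\end{equation}

As $a\uparrow1/\sqrt2$ we have $k\to0$ and $u\to\sqrt2$ uniformly. So $L$ tends to the disc $|\xi|<1/\sqrt2$, and in it $z$ tends to the root in $\D$ of $\sqrt2\,z=\bar\xi+z^2\xi$. The verification above, with $u\equiv\sqrt2$ and counterclockwise tangent rays, shows that this root gives the limit shape of the Aztec diamond. The latter has $2^{n(n+1)/2}$ tilings \cite{EKLP}, so $F(a)\to\frac12\log2$ by dominated convergence. Integrating \eqref{eee} from $a$ to $1/\sqrt2$ and using \eqref{eba}, we obtain \eqref{ebg}. \hfill$\square$

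\section{Concluding remarks}

The walls of a hybrid region act as mirrors for its limit shape. When the wetted ones generate a finite group, the arctic curve is algebraic, as it is for zigzag polygons. This is a macroscopic counterpart of the three symmetrizations by which Ciucu passes from $\mathcal T_n$ to a cruciform region. When the group is infinite it contains translations, and these make the integrals in \eqref{ebc} transcendental.

Expanding \eqref{ebg} for small $k$ shows that the entropy of the octagon falls below that of the Aztec diamond by $(\frac43+o(1))(1-\sqrt2\,a)^3$. So the transition at $a=1/\sqrt2$ is of third order, as Colomo and Pronko \cite{CP} found for a single cut.

We have not determined which pairs $(R,S)$ occur in Theorem \ref{tba}, nor how the region outside $L$ divides into facets in general. Sides of other slopes also remain open: Lemmas \ref{lcb} and \ref{lcd} hold for any piecewise linear boundary heights, but the reflections are lost. Finally, Theorem \ref{tbb} suggests a test for exact enumeration. Must the wetted walls be concurrent whenever the dilates of a hybrid region with connected liquid region are counted by a product of factorials?

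\end{document}
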